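\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\VT}{VT}
\DeclareMathOperator{\vt}{vt}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\lsl}{l^{\,\mathrm{SL}}}

\begin{document}

\title{Veech surfaces and gaps in the infimal length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

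\begin{abstract}
We show that the $\SL$--infimal lengths of the simple closed curves on a half-translation surface are dense in $[0,\infty)$, unless the surface is a Veech surface. Forester, Tang, and Tao had proved density near zero.

Our proof is quantitative and does not use the classification of orbit closures. A gap anywhere in the spectrum gives a polynomial lower bound for the areas of virtual triangles. On a non-Veech surface with algebraic periods, the spectrum becomes dense at a polynomial rate.

We also bound the gaps in the virtual triangle area spectrum, with the optimal exponent.
\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$ with $p$ marked points, and assume that $d=3g-3+p$ is positive. The group $\SL$ acts on the half-translation structures on $S$, which we normalize to have unit area. Such a structure $q$ is a \emph{Veech surface} if the derivatives of its affine automorphisms form a lattice \cite{Vee89}.

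For a simple closed curve $\alpha$, let $l_\alpha(q)$ be its flat length and let
\[
\lsl_\alpha(q)=\inf_{A\in\SL} l_\alpha(A\cdot q)
\]
be its \emph{$\SL$--infimal length}. This number is positive exactly when $\alpha$ is \emph{crooked}, meaning that its geodesic representative changes direction. Its square is comparable to the area of the \emph{auxiliary polygon} $P_\alpha(q)$ of Tang and Webb \cite{TW15}. We consider three spectra:
\[
\Len(q)=\{\lsl_\alpha(q)\},\qquad \Poly(q)=\{\area(P_\alpha(q))\},\qquad \VT(q)=\{|u\wedge v|\}.
\]
Here $\alpha$ ranges over simple closed curves, and $u,v$ range over holonomy vectors of saddle connections. Write $\vt(q)$ for the infimum of the positive elements of $\VT(q)$.

Smillie and Weiss \cite{SW10} proved that $q$ is a Veech surface if and only if $\vt(q)>0$. Forester, Tang, and Tao \cite{FTT16} proved that this is also equivalent to $\Len(q)$ having a gap above zero. Using the orbit closure theorem of Eskin, Mirzakhani, and Mohammadi \cite{EMM15}, they showed that on any other surface each of the three spectra is dense in an interval $[0,a)$, for an unspecified $a>0$. Our first result covers the whole range.

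\begin{theorem}\label{dense}
If $q$ is not a Veech surface, then $\Len(q)$, $\Poly(q)$, and $\VT(q)$ are dense in $[0,\infty)$. Thus $q$ is a Veech surface if and only if any one of these sets omits an open subinterval of $[0,\infty)$.
\end{theorem}

This is an analogue of the Oppenheim conjecture, proved by Margulis \cite{Mar89}, with Veech surfaces in the role of rational forms. Related counts of pairs of saddle connections are known for almost every surface \cite{AFM22}, and for Veech surfaces and certain torus covers \cite{GF26b}.

We deduce Theorem \ref{dense} from estimates that hold uniformly on all surfaces. Call a set \emph{$\delta$--dense} in an interval if it meets every closed subinterval of length $\delta$. Put
\[
\kappa=(12d+16)^{-6d}.
\]

\begin{theorem}\label{mesh}
There are $C,\epsilon_0>0$, depending only on $S$, with the following property. If $\vt(q)<\epsilon\le\epsilon_0$, then there are a cylinder curve $\beta$ and a multitwist $\phi$ such that each of the sequences
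\[
\lsl_{\phi^n\beta}(q)\qquad\text{and}\qquad \sqrt{\area(P_{\phi^n\beta}(q))}\qquad(n\ge0)
\]
is $C\epsilon^\kappa$--dense in $[0,\infty)$.
\end{theorem}

In particular, on a translation surface the nonseparating curves already suffice. We also obtain an effective form of the main theorem of \cite{FTT16}, and of the finiteness theorem proved there, in which the gap may lie anywhere.

\begin{corollary}\label{finite}
If $\Len(q)$ omits an interval of length $\delta\le1$ in $[0,\infty)$, then $\vt(q)\ge c\,\delta^{1/\kappa}$, where $c>0$ depends only on $S$. For each $\delta$ there are only finitely many such surfaces, up to affine equivalence.
\end{corollary}

Next we ask how long the curves need to be. Say that $q$ has \emph{algebraic periods} if, on some surface in its orbit, all holonomy vectors have algebraic coordinates. Unfoldings of rational triangles are examples.

\begin{theorem}\label{rate}
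Suppose that $q$ has algebraic periods and is not a Veech surface. Then there is $\eta>0$ such that, for all large $L$, the set $\{\lsl_\alpha(q): l_\alpha(q)\le L\}$ is $L^{-\eta}$--dense in $[0,L^\eta]$.
\end{theorem}

The arithmetic hypothesis cannot simply be dropped; see Remark \ref{generic}.

For virtual triangles we find the best exponent. The examples which show this also rule out the most optimistic form of Theorem \ref{mesh}. Every crooked curve satisfies $\lsl_\alpha(q)^2\ge\pi\vt(q)$, so one might hope to take $\kappa=1/2$. This is false.

\begin{theorem}\label{triangles}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\vt(q)<\epsilon$, then $\VT(q)$ is $C\sqrt\epsilon$--dense in $[0,\infty)$, where $C$ depends only on $S$.
\item There are $c>0$ and Veech surfaces $q_n$ of genus $14$, with $\vt(q_n)\to0$, such that $\VT(q_n)$ omits an interval of length $c\vt(q_n)^{1/2}$ and $\Len(q_n)$ omits the interval $(0,c\vt(q_n)^{1/4})$.
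\end{enumerate}
\end{theorem}

So in genus $14$ the best exponent in Theorem \ref{mesh} lies between $\kappa$ and $1/4$. We have not determined it.

The proof of Theorem \ref{mesh} has two parts. In Section \ref{sec:periodic} we use the nondivergence theorem of Minsky and Weiss \cite{MW02} to find a surface in the orbit of $q$ that is almost filled by almost horizontal cylinders. This is a quantitative relative of the description of horocycle minimal sets in \cite{SW04}. A small virtual triangle guarantees that the cylinders do not fill the surface exactly. In Section \ref{sec:twist} we choose a multitwist in these cylinders that is very nearly affine. Its iterates bend a straight curve so slowly that the infimal length passes close to every value.

\section{Background}

The notations $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ for a constant $C$ depending only on $S$, unless we say otherwise. We write $U_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.

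\subsection{Saddle connections, cylinders, and geodesics}

The singular set $\Sigma$ of $q$ consists of the zeros and all the marked points. Holonomy vectors are defined up to sign. The \emph{height} of a saddle connection is the absolute value of its vertical component, and $\sys(q)$ is the length of a shortest saddle connection. Since $|\Sigma|\le4g-4+2p$, a triangulation by saddle connections has at most $6d$ edges, and the sum of the cone angles is $O(1)$.

Cylinders are open, maximal, and disjoint from $\Sigma$. At most $d$ of them can be pairwise disjoint. If a saddle connection with holonomy $w$ runs across a cylinder with holonomy $u$, staying inside it, then so does one with holonomy $w+nu$ and the same endpoints, for each $n\in\Z$. A direction is \emph{periodic} if the closures of its cylinders cover $S$. It is \emph{parabolic} if, in addition, their moduli have rational ratios.

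Curves are taken in the complement of the marked points. The completion $\widetilde X$ of the universal cover of this complement is a CAT(0) space. Each of its singular points has cone angle at least $3\pi$, and the angle is infinite over a marked point. A geodesic representative $\alpha^q$ is the image of an axis in $\widetilde X$. We allow other representatives of $\alpha$ to touch marked points in the same way. For every linear form $\omega$ on $\R^2$, the geodesic $\alpha^q$ minimizes $\int|\omega|$ among representatives of $\alpha$; see \cite[Section 2.2]{FTT16}.

\subsection{Auxiliary polygons}

For $z\in\R^2$ let $[z]$ be the segment from $-z/2$ to $z/2$. By a \emph{polygon} we mean a finite Minkowski sum of such segments. Its area is given by \cite[Lemma 2.2]{FTT16}:
\begin{equation}\label{areasum}
\area\Big(\sum_i[z_i]\Big)=\sum_{i<j}|z_i\wedge z_j|.
\end{equation}
If a path $\gamma$ consists of straight pieces with holonomies $z_i$, put $Z(\gamma)=\sum_i[z_i]$. The auxiliary polygon is $P_\alpha(q)=Z(\alpha^q)$, and its perimeter is $2l_\alpha(q)$. Comparing widths in each direction, the minimizing property of geodesics gives
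\begin{equation}\label{contain}
P_\alpha(q)\subset Z(\gamma)\quad\text{for every piecewise straight representative $\gamma$ of $\alpha$.}
\end{equation}

We treat length and area together. Let $\Phi$ be either of the functionals
\[
P\mapsto\area(P),\qquad P\mapsto\inf_{A\in\SL}\big(\tfrac12\operatorname{perimeter}(AP)\big)^2 .
\]
The second takes the value $\lsl_\alpha(q)^2$ at $P_\alpha(q)$. Both are $\SL$--invariant, monotone under inclusion, and homogeneous of degree two. As in \cite{TW15}, both satisfy $\area\le\Phi\le8\area$. Indeed, for the second functional the isoperimetric inequality gives the lower bound $\pi\area(P)$, and the upper bound holds because $P$ lies in a parallelogram of area at most $2\area(P)$.

\begin{lemma}\label{lipschitz}
For all polygons $P$ and $Q$,
\[
\Phi(P+Q)-\Phi(P)\le24\big(\area(P+Q)-\area(P)\big).
\]
\end{lemma}

\begin{proof}
By adding one segment at a time, we may assume that $Q=[z]$. Let $a=\area(P)$ and $b=\area(P+Q)-a$. If $b\ge a$, then $\Phi(P+Q)\le8(a+b)\le16b$.

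Suppose that $b<a$. The number $b$ is $|z|$ times the width of $P$ perpendicular to $z$. Let $t[z]$ be the chord of $P$ through the origin parallel to $z$. By symmetry and convexity no parallel chord is longer, so $a\le tb$. Hence $[z]\subset(b/a)P$, and
\[
\Phi(P+Q)\le(1+b/a)^2\,\Phi(P)\le\Phi(P)+3(b/a)\cdot8a.\qedhere
\]
\end{proof}

\subsection{Nondivergence and short cylinders}

We use the following consequence of \cite[Theorem 6.3]{MW02}.

\begin{theorem}[Minsky--Weiss]\label{MW}
There are $c_0,\rho_0\in(0,1)$, depending only on $S$, with the following property. Let $0<\rho\le\rho_0$ and let $I$ be a compact interval. If each saddle connection has length at least $\rho$ on $U_t\cdot q$ for some $t\in I$, then $\sys(U_t\cdot q)\ge c_0\rho$ for some $t\in I$.
\end{theorem}

The next statement is \cite[Theorem 1.4]{Vor03}, applied to the orientation double cover. The cylinders produced there are bounded in number, so those of small area may be discarded.

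\begin{theorem}[Vorobets]\label{Vor}
For each $\delta>0$ there is $B=B(S,\delta)$ such that, on every $q$, the cylinders of circumference at most $B$ and area at least $1/B$ cover a set of area at least $1-\delta$.
\end{theorem}

\begin{lemma}\label{cylwedge}
If $\vt(q)<\epsilon$, then there are a cylinder with holonomy $u$ and a saddle connection with holonomy $v$ such that $0<|u\wedge v|\ll\sqrt\epsilon$.
\end{lemma}

\begin{proof}
After applying an element of $\SL$, there are two non-parallel saddle connections of length less than $\sqrt\epsilon$. Theorem \ref{Vor} gives a cylinder of circumference $O(1)$, and it cannot be parallel to both.
\end{proof}

\subsection{Veech surfaces}

\begin{theorem}[\cite{SW10}, Theorems 1.2--1.4]\label{SW}
The surface $q$ is a Veech surface if and only if $\vt(q)>0$. For each $\epsilon>0$, only finitely many affine equivalence classes satisfy $\vt(q)\ge\epsilon$.
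\end{theorem}

Marked points of angle $2\pi$ are excluded in \cite{SW10}. To allow them, pass to a cover of bounded degree in which every preimage of $\Sigma$ is a zero. This changes $\vt$ by a bounded factor and replaces the Veech group by a commensurable one \cite{GJ00}.

\section{Almost periodic surfaces}\label{sec:periodic}

Fix $N=12d+15$, so that $\kappa=(N+1)^{-6d}$. For $\lambda>1$, consider the open triangle
\[
\Delta_\lambda=\{(x,y):\lambda^{-N}|x|<y<\lambda^{-1}\}.
\]
We call $q$ \emph{$\lambda$--clear} if no saddle connection has holonomy in $\Delta_\lambda$. Equivalently, every saddle connection of height less than $1/\lambda$ has slope at most $\lambda^{-N}$ in absolute value. Throughout this section, $\Lambda$ is large in terms of $S$.

\subsection{Finding a clear surface}

\begin{lemma}\label{start}
Suppose that $q$ has a horizontal saddle connection of length $1$ and no shorter horizontal one. Let $y_0\in(0,1]$ be a lower bound for the heights of the finitely many saddle connections shorter than $\rho_0$. Then $\sys(U_t\cdot q)\ge c_0\rho_0$ for some $t\in[0,2/y_0]$.
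\end{lemma}

\begin{proof}
Each of these saddle connections has length at least $1$ at time $2/y_0$. Apply Theorem \ref{MW}.
\end{proof}

\begin{proposition}\label{clear}
If $\sys(q)\ge c_0\rho_0$, then there are $\lambda\in[\Lambda^\kappa,\Lambda]$ and $|t|\le\Lambda^{N+1}$ such that $U_t\cdot q$ is $\lambda$--clear and $\sys(U_t\cdot q)\gg1$.
\end{proposition}

\begin{proof}
We first describe a single step. Suppose that $\sys(q)\ge\rho$, where $\rho\le\rho_0$, and that $q$ is not $\lambda$--clear. We claim that there is a time $t$, with $|t|\le3\lambda^N/\rho$ and $\sys(U_t\cdot q)\ge c_0\rho/2$, at which some saddle connection has length at most $2$ and height $y'$ satisfying
\begin{equation}\label{step}
\rho\lambda^{-N}/2\le y'\le\lambda^{-1}.
\end{equation}

Let $e$ have holonomy $(x,y)\in\Delta_\lambda$. Its length is at least $\rho$, so $y\ge\rho\lambda^{-N}/2$. It becomes vertical at time $t_0=-x/y$, and $|t_0|<\lambda^N$. Take the least $r\ge1/y$ such that every saddle connection has length at least $\rho/2$ at some time in $I=[t_0-r,t_0+r]$. This condition holds once $0\in I$, so $r\le\max(1/y,|t_0|)$. Theorem \ref{MW} provides $t\in I$ with $\sys(U_t\cdot q)\ge c_0\rho/2$.

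If $r=1/y$, then $e$ has length at most $2$ throughout $I$, and the claim holds. Otherwise, since only finitely many saddle connections are shorter than $\rho$ at time $t_0$, minimality of $r$ gives one whose maximal length over $I$ is exactly $\rho/2$. Let $y'$ be its height. Then $ry'\le\rho/2$, so $y'\le y$. Its length falls by at least $\rho/2$ between times $0$ and $t_0$, so $|t_0|y'\ge\rho/2$. This proves the claim.

Now let $\lambda_j=\Lambda^{(N+1)^{-j}}$ for $0\le j\le6d$, and let $q_0=q$. If $q_j$ is $\lambda_j$--clear, stop. If not, the claim gives a surface $q_{j+1}=U_{t_j}\cdot q_j$, with $|t_j|\ll\lambda_j^N$, and a saddle connection $e_j$ of height $y_j$. All these surfaces have $\sys\gg1$. It suffices to show that we stop at some $j\le6d$.

Suppose not. Since $\lambda_j=\lambda_{j+1}^{N+1}$, we have $\sum_{i>j}|t_i|\le\lambda_j$. So every $e_j$ has length at most $3$ on the last surface. Moreover \eqref{step} gives
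\begin{equation}\label{scales}
y_{j+1}\gg\lambda_{j+1}^{-N}=\lambda_{j+1}\lambda_j^{-1}\ge\Lambda^\kappa y_j>0 .
\end{equation}
The surfaces with $\sys\gg1$ lie in a compact subset of each stratum. Hence the last surface has a triangulation whose edge lengths and angles are bounded above and below. Each $e_j$ passes through $O(1)$ triangles, so $y_j$ is an integer combination of the heights of the edges, with coefficients $O(1)$.

There are at most $6d$ edges and there are $6d+1$ numbers $y_j$. Therefore $\sum b_jy_j=0$ for some integers $b_j=O(1)$, not all zero. By \eqref{scales}, the last nonzero term exceeds the sum of the others in absolute value, a contradiction.
\end{proof}

\subsection{Cylinders on a clear surface}

We write the holonomy of a non-vertical cylinder as $c(1,\theta)$ with $c>0$, and its area as $ch$. Thus $h$ is the length of a vertical segment crossing it.

\begin{proposition}\label{structure}
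If $\lambda$ is large and $q$ is $\lambda$--clear, then the cylinders satisfying
\begin{equation}\label{goodcyl}
c\le8\lambda,\qquad|\theta|\le\lambda^{-N},\qquad h\ge1/(4\lambda)
\end{equation}
are pairwise disjoint, and their complement has area $O(\lambda^{2-N})$.
\end{proposition}

\begin{proof}
If two such cylinders overlapped, a core curve of one would cross the other. This requires $h'\le c|\theta-\theta'|\le16\lambda^{1-N}$, contradicting \eqref{goodcyl}.

Put $\sigma=10\lambda^{1-N}$. Call a point \emph{exceptional} if it is joined to $\Sigma$ by a straight segment whose holonomy $(x,y)$ has $|x|\le10\lambda$ and $|y|\le3\sigma$. The exceptional points have total area $O(\lambda\sigma)$. We show that every other point $o$ lies in a cylinder satisfying \eqref{goodcyl}.

We first find an open rectangle $R$, of width $20\lambda$ and height at least $1/(2\lambda)$, and an immersion $f\colon R\to S-\Sigma$ that is locally of the form $z\mapsto\pm z+\text{const}$. We arrange that $o=f(z_0)$, where $z_0$ lies on the vertical midline of $R$, at distance more than $\sigma$ from the top and bottom.

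Consider the straight segments from $o$ with holonomy in $(-10\lambda,10\lambda)\times(-\frac1{2\lambda},\frac1{2\lambda})$. If none meets $\Sigma$, this box serves as $R$. Otherwise some segment from a singular point to $o$ has holonomy $(x,y)$ with $|x|<10\lambda$ and $3\sigma<y<1/(2\lambda)$. Since $q$ is $\lambda$--clear, the segments from that singular point immerse all of $\Delta_\lambda$ in $S-\Sigma$. We then take
\[
R=(x-10\lambda,x+10\lambda)\times(2\sigma,1/\lambda)\subset\Delta_\lambda .
\]

A subrectangle of width $8\lambda$ and height $1/(4\lambda)$ has area $2$, so it contains distinct points $a,b$ with $f(a)=f(b)$. For small $z$ we have $f(a+z)=f(b\pm z)$, and this identity continues to hold wherever both sides are defined, by convexity. The minus sign would prevent $f$ from being locally injective at $(a+b)/2$. Hence $f(z+u)=f(z)$ on $R\cap(R-u)$, where $u=b-a$.

The segments from $z$ to $z+u$ therefore map to closed geodesics, all in one cylinder $C$. Its boundary saddle connections are parallel to $u$ and no longer than $u$, so they have height less than $1/\lambda$. Since $q$ is $\lambda$--clear, $C$ has $|\theta|\le\lambda^{-N}$ and $c\le8\lambda$, and the vertical component of $u$ is less than $\sigma$. Thus $R\cap(R-u)$ contains a vertical segment through $z_0$ of length at least $1/(2\lambda)-\sigma$. Its image lies in $C$, so $o\in C$ and $h\ge1/(4\lambda)$.
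\end{proof}

\subsection{Configurations}

Let $K\ge2$ be an integer and put $\tau=K^{-12(d+1)}$. A \emph{$K$--configuration} consists of a vertical core curve $\beta$ of a cylinder, together with a non-empty family of disjoint cylinders crossed by $\beta$. We list the latter as $C_1,\dots,C_m$, once for each crossing, with holonomies $u_j=c_j(1,\theta_j)$ and areas $c_jh_j$. We require that:
\begin{enumerate}[label=(\alph*)]
\item $m\le K$, the length of $\beta$ is at most $K$, and $c_j,h_j\in[1/K,K]$;
\item $\theta_1=0$ and $\theta:=\max_j|\theta_j|\le\tau$;
\item the length $V$ of the part of $\beta$ outside these cylinders satisfies $0<V\le\tau$.
\end{enumerate}

\begin{proposition}\label{config}
Suppose that $\sys(q)\ge c_0\rho_0$ and that $q$ has a horizontal saddle connection of length $1$. Suppose also that $q$ is not covered by the closures of horizontal cylinders with $h\ge1/(4\Lambda)$. Then $A\cdot q$ carries a $K$--configuration, for some $A\in\SL$ with $\|A\|\ll\Lambda^{N+1}$ and some $K$ with $\Lambda^\kappa\le K\ll\Lambda$.
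\end{proposition}

\begin{proof}
Replace $q$ by the $\lambda$--clear surface of Proposition \ref{clear}. This does not affect horizontal saddle connections or the heights of horizontal cylinders. Put $\rho=\min(1,\sys(q))\gg1$. Let $\mathcal C$ be the family of cylinders in Proposition \ref{structure}, and let $Y$ be its complement.

We claim that some saddle connection $e$ has a cylinder of $\mathcal C$ on exactly one side. If not, the closures of one parallel class of these cylinders cover $S$, since $S-\Sigma$ is connected. The horizontal saddle connection of length $1$ cannot cross one of them, since $|\theta|<h$. So they are horizontal, contrary to hypothesis.

Let $C_1\in\mathcal C$ be the cylinder beside $e$. Any member of $\mathcal C$ whose closure meets the interior of $e$ has $e$ in its boundary, since otherwise it would overlap $C_1$. Hence every closed geodesic that crosses $e$ spends positive length in $Y$.

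Choose a point of $e$ at distance $\rho/3$ from an endpoint. The disc of radius $\rho/10$ about it is embedded and misses $\Sigma$. Let $\delta$ be half the area of the concentric disc of radius $\rho/100$, and let $B=B(S,\delta)$. Apply Theorem \ref{Vor} to $\operatorname{diag}(M,M^{-1})\cdot q$, where $M=10B/\rho$. On $q$ we obtain a cylinder $D$ that meets the smaller disc, has circumference $O(1)$, and has area $\gg1$. Its holonomy has horizontal component at most $\rho/10$ and length at least $\rho$, so $D$ is nearly vertical. Therefore $e$ crosses $D$, and so meets every core curve of $D$.

By Fubini's theorem, some core curve $\beta$ of $D$ spends length $O(\lambda^{2-N})$ in $Y$. This length is positive. Keep only those cylinders of $\mathcal C$ that $\beta$ crosses, and apply a matrix of norm $O(1)$ making $C_1$ horizontal and $\beta$ vertical. Then
\[
1\ll c_j\ll\lambda,\qquad\lambda^{-1}\ll h_j\ll1,\qquad m\ll\lambda,\qquad\theta\ll\lambda^{-N},\qquad 0<V\ll\lambda^{2-N}.
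\]
Let $K$ be the integer part of a suitable constant multiple of $\lambda$. Then (a) holds. Since $2-N=-12(d+1)-1$ and $\lambda$ is large, (b) and (c) hold as well.
\end{proof}

\section{Twisting}\label{sec:twist}

In this section we fix a $K$--configuration on $q$. It involves at most $d$ distinct cylinders. By Dirichlet's theorem there are an integer $1\le s\le K^{6d}$ and integers $a_j$, depending only on the cylinder $C_j$, with $|sh_j/c_j-a_j|\le K^{-6}$. Put $s_j=a_jc_j/h_j$. Then
\begin{equation}\label{dirichlet}
|s_j-s|\le K^{-4},\qquad s/2\le s_j\le2s,\qquad a_j\ge1,\qquad s^2\tau\le K^{-12}.
\end{equation}

Let $\phi$ be the homeomorphism that is the identity outside the cylinders and is a shear parallel to $u_j$, performing $a_j$ full twists, on $C_j$. Orient each segment crossing $C_j$ upwards. Then $\phi$ adds $a_ju_j=s_jh_j(1,\theta_j)$ to its holonomy. Let $\gamma_n$ be a geodesic representative of $\phi^n\beta$, for $n\ge0$.

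\subsection{The twisted geodesics}

The first lemma says that the twisting of $\gamma_n$ takes place inside the cylinders. It is a variant of an observation of Rafi \cite[Lemma 3.8]{Raf05}.

\begin{lemma}\label{winding}
The geodesic $\gamma_n$ meets the cylinders in exactly $m$ segments. Their holonomies are
\[
z_j=(0,h_j)+(na_j+r_j)u_j,\qquad\text{where }|r_j|\le6 .
\]
\end{lemma}

\begin{proof}
The cylinders lift to disjoint flat strips in $\widetilde X$. The central line of each strip divides $\widetilde X$ into two convex half-spaces, and these lines correspond to the edges of a dual tree. Choose lifts of the paths $\phi^n\beta$ and $\gamma_n$ that are invariant under the same deck transformation. Neither lift crosses a central line twice, so both trace the axis of this transformation in the tree. A geodesic is straight inside a strip. Hence the two lifts meet the same strips, and each crosses them in single segments.

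Fix one of these strips. Let $c$ be the circumference of its cylinder, let $\ell$ be one of its boundary lines, and let $\pr$ be the nearest point projection to $\ell$. We claim that if a geodesic $[a,b]$ lies on the side of $\ell$ away from the strip, and meets $\ell$ in at most an endpoint, then $\pr(a)$ and $\pr(b)$ are at most $c$ apart.

If not, a singular point $o\in\ell$ lies strictly between them. By the CAT(0) inequality, $[o,a]$ makes an angle of at most $\pi/2$ with one half of $\ell$, and $[o,b]$ does so with the other half. Neither enters the strip. The strip occupies an angle $\pi$ at $o$, and the total angle is at least $3\pi$. So $[a,o]\cup[o,b]$ is a geodesic, and $o$ is an interior point of $[a,b]$. This contradiction proves the claim.

Let $H$ be the half-space beyond the next central line that the two lifts cross on the far side of $\ell$. It is convex and disjoint from $\ell$, so $\pr(H)$ has diameter at most $c$. Each lift leaves the strip through $\ell$ at a point which is joined to $H$ by a geodesic meeting $\ell$ only there. For $\gamma_n$, use the lift itself. For $\phi^n\beta$, use the vertical segment, recalling that $\phi$ is the identity outside the cylinders. By the claim, the two exit points are at most $3c$ apart.

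The same holds on the other boundary line. Since $\phi^n\beta$ crosses the strip with holonomy $(0,h_j)+na_ju_j$, the lemma follows.
\end{proof}

Let $W_n$ and $H_n$ be the horizontal and vertical lengths of $\gamma_n$. Let $X_n$ and $Y_n$ be those of the part of $\gamma_n$ outside the cylinders.

\begin{lemma}\label{outside}
We have
\[
W_n\le2nsK,\qquad H_n\le K+2ns\theta K,\qquad X_n\le6K^2,\qquad|Y_n-V|\le6K^2\theta .
\]
\end{lemma}

\begin{proof}
The horizontal and vertical lengths of $\gamma_n$ are at most those of the path $\phi^n\beta$. Since $\sum h_j\le K$, this gives the first two bounds. Inside the cylinders, the two paths differ in horizontal length by at most $\sum|r_j|c_j\le6K^2$, and in vertical length by at most $6K^2\theta$. Outside them, $\phi^n\beta$ is vertical and has length $V$. This bounds $X_n$ and $Y_n$ from above. For the lower bound on $Y_n$, compare the geodesic $\beta$ with the path $\phi^{-n}\gamma_n$ in the same way.
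\end{proof}

\subsection{Growth of the auxiliary polygon}

Put $P_n=P_{\phi^n\beta}(q)$ and $F(n)=\Phi(P_n)$, so that $F(0)=0$. Define the \emph{defect} of the configuration to be $\zeta=\theta$ if $\theta>0$, and $\zeta=V$ if $\theta=0$. It is always positive.

\begin{proposition}\label{growth}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an absolute constant $C$ such that $\sqrt{F(n+1)}\le\sqrt{F(n)}+C/K$ for all $n\ge0$.
\item If $R\ge1$ and $n\ge128K^4R^2/\zeta$, then $F(n)\ge R^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=ns^2\theta$, and write $z_j=(x_j,y_j)$. Thus
\[
x_j=ns_jh_j+r_jc_j,\qquad y_j=h_j+\theta_jx_j .
\]

\emph{An upper bound.} We first show that
\begin{equation}\label{increment}
F(n+1)\le F(n)+O(K^{-2}+K^2T).
\end{equation}
Let $A\in\SL$. Compare each straight piece of $\phi\gamma_n$ with $A$ times the corresponding piece of $\gamma_n$. Let $\eta_1$ and $\eta_2$ be the sums of the absolute values of the horizontal and vertical differences. By \eqref{contain},
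\[
P_{n+1}\subset AP_n+[(\eta_1,0)]+[(0,\eta_2)].
\]
Lemma \ref{lipschitz} then gives
\begin{equation}\label{general}
F(n+1)-F(n)\le24\big(\eta_1\operatorname{height}(AP_n)+\eta_2\operatorname{width}(AP_n)+\eta_1\eta_2\big).
\end{equation}

If $ns\theta\le1$, take $A=U_s$. For the piece in $C_j$ the difference is
\[
\big((s_j-s)h_j-s\theta_jx_j,\ s_jh_j\theta_j\big).
\]
For an outside piece $(x,y)$ it is $(-sy,0)$. By \eqref{dirichlet} and Lemma \ref{outside},
\[
\eta_1\le K^{-3}+s\theta W_n+sY_n\ll K^{-3}+KT,\qquad\eta_2\le2Ks\theta\le K .
\]
The polygon $AP_n$ has height at most $3K$ and width at most $(2n+3)sK$. Now \eqref{general} gives \eqref{increment}.

If $ns\theta>1$, take $A$ to be the identity. Then $\eta_1\le2sK$ and $\eta_2\le2s\theta K$, while $P_n$ has height at most $3ns\theta K$ and width at most $2nsK$. So the right side of \eqref{general} is $O(K^2T)$.

\emph{A lower bound when $\theta>0$.} We show that
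\begin{equation}\label{lower}
F(n)\ge\frac{nT}{32K^2}\qquad\text{whenever }T\ge128K^{-4}.
\end{equation}
For such $T$, \eqref{dirichlet} gives $ns\ge128K^8$ and $nT\ge128^2K^4$. In particular $x_i\ge nsh_i/4$ for every $i$. Choose $j$ with $|\theta_j|=\theta$. Since $\theta_1=0$,
\[
z_1\wedge z_j=\theta_jx_1x_j+n(s_1-s_j)h_1h_j+r_1c_1h_j-r_jc_jh_1 .
\]
Therefore
\[
|z_1\wedge z_j|\ge h_1h_j\Big(\frac{nT}{16}-2nK^{-4}-12K^4\Big)\ge\frac{h_1h_j\,nT}{32},
\]
and \eqref{lower} follows from \eqref{areasum}.

\emph{A lower bound when $\theta=0$.} In \eqref{areasum}, pair $z_1$ with the pieces outside the cylinders. Here $Y_n=V$ and $x_1\ge n/K-6K$, so
\begin{equation}\label{lowerflat}
F(n)\ge|x_1|Y_n-h_1X_n\ge nV/K-12K^3 .
\end{equation}

Part (ii) follows from \eqref{lower} and \eqref{lowerflat}. For part (i), suppose first that $T<128K^{-4}$. Then $F(n+1)\le F(n)+O(K^{-2})$ by \eqref{increment}, which suffices. Otherwise \eqref{increment} and \eqref{lower} give
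\[
\sqrt{F(n+1)}-\sqrt{F(n)}\le\frac{O(K^2T)}{\sqrt{F(n)}}\ll K^3\sqrt{T/n}=K^3s\sqrt\theta\le K^{-3}.\qedhere
\]
\end{proof}

\section{The infimal length spectrum}

\subsection{Gaps}

\begin{proof}[Proof of Theorem \ref{mesh}]
Choose holonomy vectors $u,v$ of saddle connections with $0<|u\wedge v|<\epsilon$. We may assume that $u$ is shortest in its direction. By Lemma \ref{start}, after moving within the orbit of $q$ we may assume that $u=(1,0)$ and $\sys(q)\ge c_0\rho_0$.

Put $\Lambda=1/(4\epsilon)$. The saddle connection $v$ has positive height less than $1/(4\Lambda)$. So $q$ is not covered by the closures of horizontal cylinders with $h\ge1/(4\Lambda)$. Proposition \ref{config} gives a $K$--configuration with $K\ge\Lambda^\kappa$.

By Proposition \ref{growth}, the sequence $\sqrt{F(n)}$ starts at zero, is unbounded, and increases by at most $C/K$ at each step. Its first term that is at least $a$ therefore lies in $[a,a+C/K]$, for every $a\ge0$. This applies to both choices of $\Phi$.
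\end{proof}

Corollary \ref{finite} follows from Theorems \ref{mesh} and \ref{SW}.

\begin{proof}[Proof of Theorem \ref{dense}]
If $q$ is not a Veech surface then $\vt(q)=0$. So Theorem \ref{mesh} and Theorem \ref{triangles}(i), which is proved in Section \ref{sec:triangles}, apply for all small $\epsilon$. If $q$ is a Veech surface, then all three spectra have a gap above zero, by Theorem \ref{SW} and \eqref{areasum}.
\end{proof}

\subsection{The rate of density}

Gottlieb Fenves \cite{GF26a} recently showed that completely parabolic surfaces are Veech surfaces. We need this in the following form, and include a short proof. Its first paragraph is the construction of Thurston \cite{Thu88} and Veech \cite{Vee89}, and the total reality of the field is due to Hubert and Lanneau \cite{HL06}.

\begin{proposition}\label{parabolic}
If the direction of every cylinder on $q$ is parabolic, then $q$ is a Veech surface.
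\end{proposition}

\begin{proof}
Cylinder directions are dense \cite{Vor03}, so we may assume that the horizontal and vertical directions are parabolic. Let $h$ and $w$ be the vectors of heights of horizontal cylinders and widths of vertical cylinders, and let $M$ be the intersection matrix. Then $h=\mu D_1Mw$ and $w=\mu'D_2M^{\mathsf T}h$, where $\mu,\mu'>0$ and the $D_i$ are positive rational diagonal matrices. So $h$ is a positive eigenvector of $D_1MD_2M^{\mathsf T}$. This matrix is rational, non-negative, irreducible, and conjugate to a symmetric matrix. The eigenvalue is therefore simple and generates a totally real field $\mathbb K$. Rescale the two axes, giving up unit area, so that the entries of $h$ and $w$ lie in the ring of integers $\mathcal O$ of $\mathbb K$. The surface is tiled by rectangles with these side lengths, and $\Sigma$ lies among their corners. So all holonomy vectors lie in $\mathcal O^2$.

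Take any cylinder $C_1$, and let $C_1,\dots,C_k$ be the cylinders in its direction. They have holonomies $u_i=t_iu_1$, with $t_i\in\mathbb K$, and areas $A_i\in\mathcal O$. The ratio of moduli $r_i=A_i/(t_i^2A_1)$ is a positive rational number, so $A_i/A_1$ is totally positive. Since the $A_i$ sum to $\area(q)$, every conjugate of $A_i/\area(q)$ lies in $(0,1]$. Hence the $A_i$ belong to a finite set that does not depend on $C_1$.

Let $w_i$ be the holonomy of a saddle connection across $C_i$. The number $b_i=|u_1\wedge w_i|$ is a nonzero element of $\mathcal O$, and $b_i^2=r_iA_1A_i$. Taking norms, we see that $r_i$ is bounded below independently of $C_1$. So the same is true of $b_i$. A saddle connection $v$ that is not parallel to $u_1$ crosses some $C_i$, and hence $|u_1\wedge v|\ge b_i$. Now Lemma \ref{cylwedge} shows that $\vt(q)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
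In this proof constants may depend on $q$. We may assume that the holonomy vectors of $q$ itself have algebraic coordinates. Let $\Lambda$ be large, and call a quantity \emph{tame} if it is at most $\Lambda^{O(1)}$.

A saddle connection or cylinder of tame length has holonomy equal to an integer combination, with tame coefficients, of the edges of a fixed triangulation. So the cross product of two such vectors lies in a fixed number field, has bounded denominator, and has tame conjugates. Taking norms gives Liouville's inequality:

$(*)$ \emph{Consider an integer polynomial of bounded degree, with tame coefficients, in boundedly many such cross products. If its value is not zero, then the reciprocal of its absolute value is tame.}

We first find a saddle connection $u$ of tame length such that either its direction is not periodic, or $0<|u\wedge v|<1/(4\Lambda)$ for some saddle connection $v$. By Proposition \ref{parabolic}, some cylinder direction is not parabolic. If it is not periodic, take $u$ in this direction. Otherwise it contains two cylinders with incommensurable moduli. Let $u',u''$ be their holonomies, and let $w',w''$ be saddle connections across them. Then
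\[
(w'+n'u')\wedge(w''+n''u'')=w'\wedge w''+n'(u'\wedge w'')-n''(u''\wedge w'),
\]
and the ratio $(u'\wedge w'')/(u''\wedge w')$ is irrational. By Dirichlet's theorem there are integers $n',n''=O(\Lambda)$ for which the last two terms add up to a number $\delta$ with $0<|\delta|<1/(4\Lambda)$. By $(*)$, $1/|\delta|$ is tame. So a tame multiple of $(n',n'')$ makes the whole expression lie in $(0,|\delta|]$, and we take $u=w'+n'u'$ for this multiple.

Replace $u$ by a shortest saddle connection in its direction, and send it to $(1,0)$ by a matrix of tame norm. The heights of saddle connections are now their cross products with $u$. By $(*)$, we may take $1/y_0$ to be tame in Lemma \ref{start}. That lemma and Proposition \ref{config} give a $K$--configuration on $A\cdot q$, with $\|A\|$ tame and $\Lambda^\kappa\le K\ll\Lambda$. The curve $\beta$, the cylinders $C_j$, and a shortest saddle connection across each $C_j$ all have tame length on $q$.

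We claim that $1/\zeta$ is tame. If $\theta>0$, this follows from $(*)$, because $|u_1\wedge u_j|=c_1c_j|\theta_j|$. If $\theta=0$, let $b=(0,l)$ be the holonomy of $\beta$. Then
\[
\frac Vl=1-\sum_{j=1}^m\frac{\area(C_j)}{|b\wedge u_j|}.
\]
Each $\area(C_j)$ is a cross product, and the sum has at most $d$ distinct terms. Clear denominators and apply $(*)$, using $V>0$ and $l\ge1/K$.

By Proposition \ref{growth} with $R=\Lambda$, the infimal lengths of the curves $\phi^n\beta$, for $n$ up to a tame bound, are $O(\Lambda^{-\kappa})$--dense in $[0,\Lambda]$. These curves have tame length on $A\cdot q$ by Lemma \ref{outside}, and hence on $q$. Finally, take $\Lambda$ to be a small power of $L$.
\end{proof}

\begin{remark}\label{generic}
The conclusion of Theorem \ref{rate} fails on a residual set of surfaces. Indeed, Veech surfaces are dense, and each omits an interval $(0,a)$. Given $k$ and such a surface, choose $L\ge k$ with $L^{1/k}>\max(a,4/a)$. Only finitely many curves have length at most $L$ somewhere in a small neighborhood of this surface, and their infimal lengths are continuous \cite{FTT16}. So on a smaller neighborhood these values omit $(a/4,3a/4)$. For each $k$ we obtain a dense open set, and no $\eta>0$ works on their intersection. When $d\ge2$, the Veech surfaces form a meager set.
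\end{remark}

\section{The virtual triangle area spectrum}\label{sec:triangles}

\begin{proof}[Proof of Theorem \ref{triangles}(i)]
Take $u$ and $v$ from Lemma \ref{cylwedge}, and let $w$ be a saddle connection across the cylinder. The numbers $(w+nu)\wedge v$, for $n\in\Z$, form an arithmetic progression whose difference is nonzero and is $O(\sqrt\epsilon)$. Its non-negative terms belong to $\VT(q)$.
\end{proof}

The examples are towers of covers, each branched over a single point. The idea is borrowed from constructions of complete families of curves going back to Kodaira \cite{Kod67}.

\begin{lemma}\label{cover}
Let $X'\to X$ be a finite cover of closed translation surfaces, branched over one point. If every essential loop on $X$ has length at least $l$, then the same is true on $X'$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a loop on $X'$ of length less than $l$. Its image in $X$ lifts to a loop in the universal cover, contained in an open ball of radius less than $l/2$. This ball is a disc, and it embeds in $X$. The preimage in $X'$ of a disc containing at most one branch point is a union of discs. So $\gamma$ is null-homotopic.
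\end{proof}

\begin{proof}[Proof of Theorem \ref{triangles}(ii)]
A $3$--cycle is a commutator in the symmetric group on three letters. Hence a closed surface of positive genus has a connected triple cover that is totally ramified over a prescribed point and unramified elsewhere. Fix $n\ge3$, and build three such covers.

Let $X_0=\R^2/\Z^2$, and let $X_1\to X_0$ be branched over the origin. Let $o$ be the zero of $X_1$. Let $X_2\to X_1$ be branched over the end of a segment with holonomy $(1/n,0)$ starting at $o$. Let $X_3\to X_2$ be branched over the end of a segment with holonomy $(0,1/n)$ starting at a preimage of $o$. The genera are $2$, $5$, and $14$, and $X_3$ has area $27$. Let $q_n$ be $X_3$ rescaled to unit area.

The zeros of $X_3$ lie over $(0,0)$, $(1/n,0)$, and $(0,1/n)$. So if $v$ is the holonomy of a saddle connection, then $nv$ is an integer vector congruent modulo $n$ to one of
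\[
(0,0),\qquad\pm(1,0),\qquad\pm(0,1),\qquad\pm(1,-1).
\]
It follows that $n^2|u\wedge v|$ is an integer congruent to $0$ or $\pm1$ modulo $n$. The value $1$ is attained by lifts of the two segments. Therefore $\vt(q_n)=1/(27n^2)$, so $q_n$ is a Veech surface. Moreover $\VT(q_n)$ omits an interval of length $(n-2)/(27n^2)$, which is comparable to $\vt(q_n)^{1/2}$.

Now let $\alpha$ be crooked, let $A\in\SL$, and let $a$ be a shortest nonzero vector of $A\Z^2$. Three applications of Lemma \ref{cover} give $l_\alpha(A\cdot X_3)\ge|a|$. Some saddle connection $v$ in the geodesic representative of $\alpha$ is not parallel to $a$. Since $v\in\frac1nA\Z^2$, we have $|a\wedge v|\ge1/n$, and so $l_\alpha(A\cdot X_3)\ge1/(n|a|)$. Multiplying the two bounds gives $l_\alpha(A\cdot X_3)^2\ge1/n$. After rescaling,
\[
\lsl_\alpha(q_n)\ge(27n)^{-1/2}=27^{-1/4}\vt(q_n)^{1/4}.\qedhere
\]
\end{proof}

\end{document}
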